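# Permanent Downshift, Its Timing, and the End of the Benjamin–Feir Instability in a Viscous Higher-Order NLS Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the higher order nonlinear Schrödinger equation with viscosity and diffusion in which Calini, Ellisor, Schober and Smith observed permanent frequency downshift numerically. Assuming that every Fourier mode is damped, we prove that this downshift occurs in the full nonlinear equation, with no restriction on the amplitude. One explicit inequality separates permanent downshift of modulated Stokes waves from nonlinear stability. For weak modulations we compute the time of downshift up to an error that tends to zero, and we show that the minimum of the momentum precedes it by an unbounded amount. We also replace the known upper bound on the viscous delay of the Benjamin–Feir transition with a sharp formula, which yields a cube-root law.

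## 1 Introduction

A modulated wave train in deep water can end up with a lower dominant frequency than it started with. Lake et al. [10] recorded this in the laboratory. In simulations of the conservative Dysthe equation the shift is only temporary [11], which points to dissipation as the missing ingredient.

Starting from the weakly viscous surface equations of [6], Carter and Govan [5] derived a viscous Dysthe equation in which the spectral mean decreases. Shifts of the spectral peak are harder to analyze. They have been studied through three-wave truncations [1, 16] and simulations [4, 12, 13]. We know of no proof, for an untruncated viscous model, that the peak leaves the carrier and never returns.

We work with the model of Calini, Ellisor, Schober and Smith [4]:

$$
iu_t+u_{xx}+2|u|^2u+i\Gamma u+\epsilon\Big[2u\,\mathscr H(|u|^2)_x-8i|u|^2u_x+\tfrac i2u_{xxx}+2\Gamma u_x\Big]-i\epsilon^2\delta u_{xx}=0. \tag{1.1}
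$$

Here $\epsilon,\Gamma>0$, $\delta\ge0$, and $u$ has period $L=2\pi/\mu$. The operator $\mathscr H\partial_x=|\partial_x|$ is the Fourier multiplier $|k|$. The mode $e^{in\mu x}$ has linear damping rate and frequency

$$
d_n=\Gamma+2\epsilon\Gamma n\mu+\epsilon^2\delta n^2\mu^2,\qquad \omega_n=n^2\mu^2-\tfrac\epsilon2n^3\mu^3 .
$$

Our nonlinear results assume that all modes are damped:

$$
\delta>0\quad\text{and}\quad \lambda:=\min_{n\in\mathbb Z}d_n>0. \tag{H}
$$

Since $d_n\ge\Gamma(1-\Gamma/\delta)$, (H) holds whenever $\delta>\Gamma$. This includes the value $\delta=42\Gamma$ used in [4]. It also holds for $\delta=\Gamma$, unless $1/(\epsilon\mu)$ is an integer. In that case $d_n=\Gamma(1+\epsilon n\mu)^2$, the form taken by the linear viscous terms in the fifth-order derivation [14].

The main theorem of [4] bounds from above the viscous delay in the transition from Benjamin–Feir growth to oscillation. The same paper infers from simulations that the data

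$$
u(x,0)=a(1+\alpha\cos\mu x),\qquad a>0, \tag{1.2}
$$

downshift permanently at a time $t_{DS}$, usually after the time $t_{P_{\min}}$ at which the momentum is smallest.

In Section 2 we sharpen the linear theory. We compute the asymptotic amplitude $K$ of the lower sideband and prove that it never vanishes (Proposition 2.1). We then find the exact leading term of the delay, with an error bound that is uniform in the damping (Theorem 2.2). For weak damping the delay is proportional to $\epsilon^2\Gamma^{1/3}$.

In Section 3 we treat the nonlinear equation. The deciding quantity is

$$
g:=d_0-d_{-1}=\epsilon\mu\,(2\Gamma-\epsilon\delta\mu).
$$

If $g>0$, then for every $a$ the data (1.2) downshift permanently for all $\alpha$ outside a discrete set. If $g\le0$, the Stokes wave is nonlinearly stable relative to its own decaying amplitude (Theorem 3.3). For $g>0$ and $\alpha\downarrow0$ we obtain

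$$
t_{DS}=\frac1g\ln\frac1{K\alpha}+o(1),\qquad t_{P_{\min}}=O(1)
$$

(Theorem 3.4). A monotonicity formula (Proposition 3.2) gives a test, applied at a single instant, which guarantees that a downshift is permanent.

Several of our tools have precedents. Bessel functions were used for modulational instability with loss in [9], and for (1.1) in [4]. Stability relative to a decaying carrier was established for the damped NLS equation in [15]. The identity behind $K>0$ reflects the negative-energy mechanism discussed in [2]. Dirichlet quotients and analytic asymptotic coefficients come from the Foias–Saut theory of the Navier–Stokes equations [7]. Proposition 3.2 is an integrated version of the cone arguments used for inertial manifolds [17]. Local solvability of a parabolically regularized Dysthe equation appears in [8].

## 2 Linear Stability Analysis of the Damped Stokes Wave

In this section $\delta\ge0$ is arbitrary. The damped Stokes wave is

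$$
u_a(t)=a\,e^{-\Gamma t}\exp\!\big(ia^2(1-e^{-2\Gamma t})/\Gamma\big).
$$

Setting $u=u_a(1+\alpha v)$ and linearizing gives

$$
v_t=iv_{xx}-\tfrac\epsilon2v_{xxx}+2i\epsilon\Gamma v_x+\epsilon^2\delta v_{xx}+|u_a|^2\big[2i(1+\epsilon|\partial_x|)(v+\bar v)+8\epsilon v_x\big].
$$

Take $v=Ae^{ikx}+Be^{-ikx}$ with $k>0$, and put

$$
\gamma=2\epsilon k\Gamma,\quad \eta=\epsilon^2\delta k^2,\quad \kappa=k^2-i\gamma,\quad h(t)=h_0e^{-2\Gamma t},\quad h_0=4a^2(1+\epsilon k).
$$

Write $(A,\bar B)=e^{i\phi-\eta t}(p,q)$, where $\phi(t)=\int_0^t(\tfrac12\epsilon k^3+8\epsilon k|u_a|^2)\,ds$. Then

$$
p'=-i\kappa p+\tfrac i2h\,(p+q),\qquad q'=i\kappa q-\tfrac i2h\,(p+q). \tag{2.1}
$$

We consider the cosine perturbation $p(0)=q(0)=\frac12$. The sum $U=p+q$ satisfies $U'=i\kappa(q-p)$, and hence

$$
U''=\kappa(h-\kappa)U,\qquad U(0)=1,\quad U'(0)=0. \tag{2.2}
$$

This is the second order equation of [4].

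### 2.1 Long-time asymptotics

**Proposition 2.1.** *We have $|q|>|p|$ for all $t>0$. With $\sigma=\min(\gamma,\Gamma)$,*

$$
e^{-\gamma t}|p|=O(e^{-\sigma t}),\qquad e^{-\gamma t}|q|=K+O(e^{-\sigma t}),
$$

*where*

$$
K=\frac1{2|\nu|}\Bigg|\sum_{j\ge0}\frac{(\nu+2j)\,\zeta^j}{j!\,(1+\nu)_j}\Bigg|,\qquad \nu=\frac{i\kappa}\Gamma,\quad \zeta=\frac{\kappa h_0}{4\Gamma^2}, \tag{2.3}
$$

*and $(1+\nu)_j$ is the rising factorial. Moreover, $K>0$ for all values of the parameters.*

*Proof.* By (2.1), $(|p|^2+|q|^2)'\le(2\gamma+h)(|p|^2+|q|^2)$. Since $h$ is integrable, $p$ and $q$ are $O(e^{\gamma t})$. Variation of constants in the first equation gives

$$
e^{-\gamma t}|p|\le \tfrac12e^{-2\gamma t}+C\int_0^te^{-2\gamma(t-s)}e^{-2\Gamma s}\,ds=O(e^{-\sigma t}).
$$

Direct substitution shows that

$$
U_-(t)=e^{-i\kappa t}\sum_{j\ge0}\frac{(\zeta e^{-2\Gamma t})^j}{j!\,(1+\nu)_j}
$$

solves the differential equation in (2.2). It is a multiple of the modified Bessel function $I_\nu(2\sqrt\zeta\, e^{-\Gamma t})$. The Wronskian $U_-U'-U_-'U$ is constant. At $t=0$ it equals $-U_-'(0)$, and for large $t$ it equals

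$$
e^{-i\kappa t}(U'+i\kappa U)+O(e^{-2\Gamma t})=2i\kappa\, e^{-i\kappa t}q+O(e^{-2\Gamma t}).
$$

This gives the limit (2.3).

Finally, let $\Delta=|q|^2-|p|^2$. The coupling terms in (2.1) cancel in $\Delta'$, so

$$
\Delta'=2\gamma(|p|^2+|q|^2)\ge2\gamma\Delta,\qquad \Delta(0)=0 .
$$

Thus $\Delta>0$ for $t>0$, and $e^{-2\gamma t}\Delta$ is nondecreasing. Its limit is $K^2$, which is therefore positive. ∎

**Remark.** For $k=n\mu$, the lower sideband of $u_av$ has modulus asymptotic to $aKe^{-d_{-n}t}$. Hence the Stokes wave is linearly unstable if some $d_n$ is negative. The relative perturbation $v$ with $k=\mu$ is unbounded exactly when $g>0$. The stabilization condition $\epsilon\delta>2\Gamma$ of [4] is the case $\mu=1$ of $g<0$.

### 2.2 Transient Benjamin–Feir instability

Suppose that $h_0>k^2$, and let $U_0$ be the solution of (2.2) with $\gamma=0$. It is positive and convex up to the time

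$$
t_0^*=\frac1{2\Gamma}\ln\frac{h_0}{k^2}.
$$

Following [4], we let $t_\gamma^*$ be the first inflection point of $|U|$, and we regard $\gamma$ as an independent parameter. Define

$$
\Theta=\int_0^{t_0^*}\big(2k^2-h(t)\big)\frac{U_0(t)^2}{U_0(t_0^*)^2}\,dt,\qquad c_A=\frac{\mathrm{Ai}'(0)^2}{\mathrm{Ai}(0)^2}\approx0.5315,
$$

where $\mathrm{Ai}$ is the Airy function.

**Theorem 2.2.** *Fix $k>0$ and $h_0>k^2$. There are $c_0,C>0$ such that, for $0<\Gamma\le1$ and $0<\gamma\le c_0\Gamma^{2/3}$,*

$$
\Big|\,t_\gamma^*-t_0^*-\frac{1+\Theta^2}{2\Gamma k^4}\,\gamma^2\Big|\le C\,\frac{\gamma^4}{\Gamma^3}. \tag{2.4}
$$

*As $\Gamma\to0$ we have $\Theta\sim c_Ak^2(2\Gamma k^4)^{-1/3}$. For the physical value $\gamma=2\epsilon k\Gamma$, it follows that*

$$
t_\gamma^*-t_0^*\sim2^{1/3}c_A^2\,\epsilon^2\,(\Gamma/k^2)^{1/3}\qquad(\Gamma\to0). \tag{2.5}
$$

**Remark.** The bound stated in [4] is $t_\gamma^*\le t_0^*+C_0\gamma^2+O(\gamma^4)$, with $C_0=[(h_0-2k^2)^2t_0^*+1]/(\Gamma k^2)$. By Theorem 2.2, the true coefficient has order $\Gamma^{-5/3}$. If $h_0\ne2k^2$, then $C_0$ has the larger order $\Gamma^{-2}$. If $h_0=2k^2$, then $C_0$ has order $\Gamma^{-1}$, so for small $\Gamma$ that bound fails for the solution (2.2).

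*Proof.* Constants depend only on $k$ and $h_0$. Put

$$
\ell=(2\Gamma k^4)^{-1/3},\qquad \chi=\gamma\ell^2,\qquad f(t)=k^2(h-k^2)=k^4\big(e^{2\Gamma(t_0^*-t)}-1\big).
$$

Then $\ell^{-1}$ and $\Gamma\ell$ are bounded, and $\chi$ is small when $c_0$ is small. On $[0,t_0^*+\ell]$, the ratio of $f$ to $(t_0^*-t)/\ell^3$ lies between two positive constants. On $[0,t_0^*]$ this ratio is at least $1$.

Write $U=\rho e^{i\theta}$ and $y=\theta'$. Equation (2.2) becomes

$$
\rho''=(f+\gamma^2+y^2)\rho,\qquad y(t)=\gamma\int_0^t(2k^2-h(s))\frac{\rho(s)^2}{\rho(t)^2}\,ds. \tag{2.6}
$$

For now let $t_\gamma^*$ denote the first zero of $\rho''$, or $+\infty$ if there is none. Then $t_\gamma^*>t_0^*$. Set $t_1=\min(t_\gamma^*,t_0^*+\ell)$.

*Step 1: a first bound.* On $[0,t_1]$, $\rho$ is convex and nondecreasing. On $[0,t_0^*-\ell]$ we have $\rho''\ge\ell^{-2}\rho$, so $\rho(t)/\cosh(t/\ell)$ is nondecreasing there. Therefore

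$$
\rho(s)/\rho(t)\le2e^2\,e^{-(t-s)/\ell},\qquad 0\le s\le t\le t_1. \tag{2.7}
$$

The same holds for $U_0$ on $[0,t_0^*]$. Hence $|y|\le C\gamma\ell$ on $[0,t_1]$, and $|\Theta|\le C\ell$.

Since $\rho''(t_1)\ge0$, we get $-f(t_1)\le C\gamma^2\ell^2$, and so $t_1-t_0^*\le C\chi^2\ell$. For small $\chi$ this forces $t_1=t_\gamma^*$.

*Step 2: the value of $y$ at $t_0^*$.* Let $w=(\ln(\rho/U_0))'$. Then $w(0)=0$ and

$$
(\rho U_0w)'=(\gamma^2+y^2)\rho U_0 .
$$

By (2.7), $0\le w\le C\chi^2/\ell$ on $[0,t_0^*]$. It follows that

$$
0\le\frac{U_0(s)^2}{U_0(t_0^*)^2}-\frac{\rho(s)^2}{\rho(t_0^*)^2}\le C\chi^2\,\frac{t_0^*-s}{\ell}\,e^{-2(t_0^*-s)/\ell}.
$$

Thus $y(t_0^*)=\gamma\Theta+O(\gamma\ell\chi^2)$.

*Step 3: the transition.* Integrating the first equation in (2.6) and using (2.7) gives $0\le\rho'/\rho\le C/\ell$ on $[t_0^*,t_\gamma^*]$. On this interval

$$
y'=\gamma(2k^2-h)-2y\rho'/\rho=O(\gamma).
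$$

Therefore $y(t_\gamma^*)=\gamma\Theta+O(\gamma\ell\chi^2)$. Also $(f+y^2)'\le-\ell^{-3}(c-C\chi^2)<0$ at $t_\gamma^*$, so $\rho''$ changes sign there.

The equation $-f=\gamma^2+y^2$ at $t_\gamma^*$ now reads

$$
\ell^{-3}(t_\gamma^*-t_0^*)\big(1+O(\chi^2)\big)=\gamma^2(1+\Theta^2)+O(\gamma^2\ell^2\chi^2).
$$

This is (2.4), because $\gamma^2\ell^5\chi^2=\gamma^4\ell^9=O(\gamma^4\Gamma^{-3})$.

*Step 4: weak damping.* Let $\psi(r)=U_0(t_0^*-\ell r)/U_0(t_0^*)$ for $0\le r\le t_0^*/\ell$. Then $\psi(0)=1$, $0<\psi\le Ce^{-r}$, and $\psi'(0)$ is bounded by the argument of Step 3. Moreover $\psi''=\ell^2f(t_0^*-\ell r)\psi$.

As $\Gamma\to0$, the interval exhausts $[0,\infty)$ and the coefficient tends to $r$ locally uniformly. Every subsequential limit of $\psi$ is a bounded solution of Airy's equation with value $1$ at $0$. Hence $\psi\to\mathrm{Ai}/\mathrm{Ai}(0)$. Dominated convergence and the identity $\int_0^\infty\mathrm{Ai}^2=\mathrm{Ai}'(0)^2$ give $\Theta/\ell\to c_Ak^2$. Substituting this into (2.4) yields (2.5). ∎

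## 3 Frequency Downshifting and Rogue Wave Activity

We assume (H) throughout this section. Write $u=\sum\hat u_ne^{in\mu x}$, and let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the $L^2$ norm and inner product averaged over a period. Equation (1.1) takes the form

$$
u_t=\mathcal Lu+F(u),\qquad F(u)=2i|u|^2u+2i\epsilon u\,|\partial_x|(|u|^2)+8\epsilon|u|^2u_x,
$$

where $\mathcal L$ is the Fourier multiplier $-d_n-i\omega_n$. Integration over a period shows that

$$
\operatorname{Re}\langle F(u),u\rangle=\operatorname{Re}\langle F(u),iu_x\rangle=0. \tag{3.1}
$$

### 3.1 Measuring downshifting

The energy, momentum and dissipation are

$$
E=\sum|\hat u_n|^2,\qquad P=\sum n\mu|\hat u_n|^2,\qquad V=\sum d_n|\hat u_n|^2 .
$$

The spectral mean is $k_m=P/E$. The spectral peak $k_{peak}$ is the wave number of a mode of largest modulus; in case of a tie, our statements apply to every such mode. A solution *downshifts permanently* if $k_{peak}(t)<0$ for all large $t$. As in [4], $t_{DS}$ is the last time at which the carrier mode $n=0$ is dominant.

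Let $X$ be the periodic Sobolev space $H^1$, regarded as a real Banach space with the equivalent norm $\|u\|_X=V^{1/2}$. Let $Y_\beta$ be the space of continuous maps $u:[0,\infty)\to X$ with finite norm $\sup_te^{\beta t}\|u(t)\|_X$. Define $Z_\beta$ in the same way, with $L^2$ in place of $X$.

We need one estimate for $F$. Put $Q=\|u_x\|^2$ and $b=\inf_{n\ne0}d_n/(n\mu)^2>0$. We have $\|u\|_\infty^2\le E+L\sqrt{EQ}$, $E\le V/\lambda$ and $Q\le V/b$. Therefore

$$
\|F(u)\|\le\|u\|_\infty^2\big(2\sqrt E+12\epsilon\sqrt Q\big)\le2M\sqrt E\;V, \tag{3.2}
$$

where

$$
M=(\lambda^{-1/2}+Lb^{-1/2})(\lambda^{-1/2}+6\epsilon b^{-1/2}).
$$

The next result is proved in the Appendix.

**Proposition 3.1.** *Every $\varphi\in X$ generates a unique global solution $u\in Y_\lambda$, and $E'=-2V$. If $\varphi\ne0$, then $E(t)\ge E(0)e^{-Ct}$ for some $C=C(\varphi)$. The map $\varphi\mapsto u$ is real analytic from $X$ to $Y_\lambda$.*

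#### A criterion for permanent downshift

We will use the identity

$$
d_0-d_{-j}=jg-\epsilon^2\delta\mu^2\,j(j-1),\qquad j\ge1. \tag{3.3}
$$

If $g>0$, the modes that are less damped than the carrier are $n=-1,\dots,-N$ for some $N\ge1$. Let $E_-$ be their energy, and set

$$
E_+=E-E_-,\qquad \vartheta=\arcsin\sqrt{E_-/E}.
$$

**Proposition 3.2.** *Let $g>0$. For every nonzero solution, $\vartheta-ME$ is nondecreasing in time. Consequently, if*

$$
\vartheta(T)-ME(T)>\arctan\sqrt N \tag{3.4}
$$

*at one time $T$, then $k_{peak}(t)<0$ for all $t\ge T$.*

*Proof.* For $c>0$ put $r_\pm=(E_\pm+ce^{-2\Gamma t})^{1/2}$. Let $F_\pm$ be the projections of $F(u)$ onto the two groups of modes. Then

$$
r_-'\ge-\Gamma r_--\|F_-\|,\qquad r_+'\le-\Gamma r_++\|F_+\|.
$$

By the Cauchy–Schwarz inequality and (3.2),

$$
\frac d{dt}\arctan\frac{r_-}{r_+}\ge-\frac{r_+\|F_-\|+r_-\|F_+\|}{r_-^2+r_+^2}\ge-\frac{\|F(u)\|}{\sqrt E}\ge-2MV=ME'.
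$$

Integrating and letting $c\to0$ proves the monotonicity.

Under (3.4), we have $E_->NE_+$ for all $t\ge T$. One of the $N$ lower modes then carries more energy than all the modes outside that group together. ∎

### 3.2 Frequency downshifting results

**Theorem 3.3.**

*(i) For every nonzero solution there are a rate $\lambda_\star\in\{d_n\}$, a number $\sigma>0$, and constants $W_n$, not all zero, such that*

$$
e^{\lambda_\star t}u(t)=\sum_{d_n=\lambda_\star}W_n\,e^{i(n\mu x-\omega_nt)}+O(e^{-\sigma t})\quad\text{in }X. \tag{3.5}
$$

*The sum has at most two terms.*

*(ii) On an open dense set of data in $X$ we have $\lambda_\star=\lambda$. For such data and all large $t$, $k_{peak}$ is a point of $\mu\mathbb Z$ nearest to $-\Gamma/(\epsilon\delta)$.*

*(iii) Let $g>0$ and $a>0$. For all real $\alpha$, with finitely many exceptions in each bounded interval, the data (1.2) have $\lambda_\star\le d_{-1}$. These solutions downshift permanently and satisfy (3.4) for all large $T$.*

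*(iv) Let $g\le0$ and $a>0$. For all data $\varphi$ sufficiently close to $a$ in $X$,*

$$
\|u(t)-u_a(t)\|_X\le C\|\varphi-a\|_X\,e^{-\Gamma t}\qquad(t\ge0),
$$

*and $k_{peak}(t)=0$ for all $t\ge0$.*

**Remark.** The diffusive simulations in [4] use $\epsilon=0.05$, $\epsilon\delta=2.1\Gamma$ and $\mu=1/(2\sqrt2)$. Then $\epsilon\delta\mu\approx0.74\,\Gamma$, so $g>0$. Also $-\Gamma/(\epsilon\delta\mu)\approx-1.35$, so $n=-1$ is the least damped mode. For every $\Gamma>0$, every $a>0$ and every non-exceptional $\alpha$, the peak therefore settles at $-\mu$. This holds however irregular the Benjamin–Feir stage may be.

*Proof.* Let $\mathcal A\ne\{0\}$ be a closed real affine subspace of $X$. Suppose that $\varphi\mapsto u$ is analytic from $\mathcal A$ to $Y_\beta$. By Proposition 3.1 this is true for $\beta=\lambda$. Since $F$ is cubic, $\varphi\mapsto F(u)$ is then analytic into $Z_{3\beta}$. Lemma A.1 with $\beta'=2\beta$ gives

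$$
u=\sum_{d_n<2\beta}W_n(\varphi)\,e^{-(d_n+i\omega_n)t}e^{in\mu x}+r(\varphi),
$$

where $W_n:\mathcal A\to\mathbb C$ and $r:\mathcal A\to Y_{2\beta}$ are analytic.

If all these $W_n$ vanish identically, we replace $\beta$ by $2\beta$ and repeat. The process stops, because a nonzero solution decays at most exponentially. When it stops, let $\lambda_{\mathcal A}$ be the smallest $d_n$ for which $W_n\not\equiv0$. Then:

- the map $\varphi\mapsto u$ is analytic from $\mathcal A$ to $Y_{\lambda_{\mathcal A}}$;
- formula (3.5) holds with $\lambda_\star=\lambda_{\mathcal A}$ outside the common zero set of the $W_n$ with $d_n=\lambda_{\mathcal A}$.

By analyticity, this zero set is closed and nowhere dense in $\mathcal A$. If $\mathcal A$ is a line, it is locally finite.

For (i), take $\mathcal A$ to be a point. The sum has at most two terms because $d_n$ is quadratic in $n$.

For (ii), take $\mathcal A=X$. If $d_n=\lambda$, the datum $e^{in\mu x}$ generates a plane wave of modulus $e^{-\lambda t}$. Hence $\lambda_{\mathcal A}=\lambda$. The vertex of the parabola $d_n$ is at $n\mu=-\Gamma/(\epsilon\delta)$.

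For (iii), take $\mathcal A$ to be the line (1.2). The derivative of $u$ with respect to $\alpha$ at $\alpha=0$ belongs to $Y_{\lambda_{\mathcal A}}$. It equals $u_av$, where $v$ is the solution of Section 2 with $k=\mu$. By Proposition 2.1, its mode $n=-1$ has modulus asymptotic to $aKe^{-d_{-1}t}$, with $K>0$. Hence $\lambda_{\mathcal A}\le d_{-1}<\Gamma$. For non-exceptional $\alpha$, (3.5) gives $\vartheta\to\pi/2$. Since $E\to0$, (3.4) holds for large $T$.

For (iv), identity (3.3) shows that $\lambda=\Gamma$. The estimate expresses the local Lipschitz continuity of $\varphi\mapsto u\in Y_\Gamma$. It makes $u/u_a-1$ uniformly small, so the carrier remains dominant. ∎

#### The time of permanent downshift

**Theorem 3.4.** *Let $g>0$ and $a>0$, and let $K$ be given by (2.3) with $k=\mu$. There is $\varsigma>0$ such that the solution with data (1.2) has the following properties as $\alpha\downarrow0$.*

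*(i) It downshifts permanently, and*

$$
t_{DS}=\frac1g\ln\frac1{K\alpha}+O(\alpha^{\varsigma}). \tag{3.6}
$$

*Apart from a time window of length $O(\alpha^\varsigma)$, we have $k_{peak}=0$ before $t_{DS}$ and $k_{peak}<0$ after it.*

*(ii) The spectral mean satisfies $k_m'<0$ on $[0,t_{DS}]$, and $k_m(t_{DS})\to-\mu/2$.*

*(iii) The momentum attains its global minimum. Every minimizing time $t_{P_{\min}}$ lies in a compact subinterval of $(0,\infty)$ that does not depend on $\alpha$.*

**Remark.** For weak modulations, (i) and (iii) prove the inequality $t_{P_{\min}}<t_{DS}$ observed in [4]. They also show that $t_{DS}-t_{P_{\min}}\to\infty$. Thus the momentum minimum is a precursor of the downshift, but it does not set its time scale.

*Proof. Step 1: an expansion valid on long intervals.* Put $\lambda_j=\min_{|n|\le j}d_n$, and choose $m\ge2$ with $\lambda_m=\lambda$. By Proposition 3.1 and the last assertion of Lemma A.1,

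$$
u=u_a+\sum_{j=1}^{m-1}\alpha^ju^{(j)}+O(\alpha^me^{-\lambda t})\quad\text{in }H^{3/2},
$$

uniformly for $t\ge0$. Here $u^{(1)}=u_av$, with $v$ as in Section 2 for $k=\mu$.

We claim that $u^{(j)}$ contains only the modes $|n|\le j$ and is $O(e^{-\lambda_jt})$. Indeed, with $u^{(0)}=u_a$,

$$
\partial_tu^{(j)}=\mathcal Lu^{(j)}+F'(u_a)u^{(j)}+G_j .
$$

Here $G_j$ is a sum of trilinear terms in coefficients of lower order, whose indices add up to $j$. By induction, $G_j$ contains only the modes $|n|\le j$ and is $O(e^{-3\lambda_jt})$. The operator $F'(u_a)$ couples $n$ only to $\pm n$, and it has size $O(e^{-2\Gamma t})$ on these modes. Uniqueness gives the statement about the modes. Gronwall's inequality applied to $e^{\lambda_jt}\|u^{(j)}\|$ gives the decay.

Let $\sigma=\min(g,2\epsilon^2\delta\mu^2,\gamma,\Gamma)$. By (3.3), $\Gamma-\lambda_j\le jg-\sigma$ for $j\ge2$. Set

$$
z(t)=\alpha e^{gt},\qquad R=1+2\sqrt N/K,
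$$

and define $T$ by $z(T)=R$. Since $\alpha^je^{(\Gamma-\lambda_j)t}\le z^je^{-\sigma t}$ for $j\geq 2$, we obtain

$$
\|u/u_a-1-\alpha v\|_{H^{3/2}}\le Cz^2e^{-\sigma t},\qquad0\le t\le T. \tag{3.7}
$$

With $\varsigma=\sigma/g\le1$, we have $ze^{-\sigma t}=\alpha^\varsigma z^{1-\varsigma}\le R\alpha^\varsigma$ on this interval.

*Step 2: the peak.* Since $g=\gamma-\eta$, we have $\alpha|B|=ze^{-\gamma t}|q|$ and $\alpha|A|=ze^{-\gamma t}|p|$. Proposition 2.1 and (3.7) give, on $[0,T]$,

$$
\frac{|\hat u_0|}{|u_a|}=1+O(\alpha^\varsigma),\qquad\frac{|\hat u_{-1}|}{|u_a|}=Kz+O(\alpha^\varsigma). \tag{3.8}
$$

The remaining modes of $u/u_a$ have total $H^{3/2}$ norm $O(\alpha^\varsigma)$.

So on $[0,T]$ the peak is at $0$ when $Kz<1-C\alpha^\varsigma$, and at $-\mu$ when $Kz>1+C\alpha^\varsigma$. As $\alpha\downarrow0$,

$$
\tan\vartheta(T)\to KR>\sqrt N,\qquad E(T)\to0 .
$$

Hence (3.4) holds for small $\alpha$, and the peak is negative for all $t\ge T$. This proves (i).

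*Step 3: the spectral mean.* Put $e_n=|\hat u_n|^2$. Since $u$ is continuous in $H^{3/2}$, (3.1) gives $P'=-2\sum n\mu d_ne_n$. Therefore

$$
k_m'=-\frac\mu{E^2}\sum_{n,j}(n-j)(d_n-d_j)\,e_ne_j .
$$

The terms with $|n|,|j|\le1$ are nonnegative, because $d_{-1}<d_0<d_1$.

By Proposition 2.1, $e^{-\gamma t}|q|$ is bounded below by a positive constant on $[0,\infty)$. By (3.7), the term $(n,j)=(0,-1)$ is therefore at least $c|u_a|^4z^2$ on $[0,T]$ for small $\alpha$. The terms with $\max(|n|,|j|)\ge2$ have total modulus at most

$$
C\|u\|_{H^{3/2}}^2\sum_{|n|\ge2}|n|^3e_n\le C|u_a|^4z^4e^{-2\sigma t}\le C\alpha^{2\varsigma}|u_a|^4z^2 .
$$

Thus $k_m'<0$ on $[0,T]$. Finally, (3.8) gives $k_m=-\mu K^2z^2/(1+K^2z^2)+o(1)$, and $Kz(t_{DS})\to1$. This proves (ii).

*Step 4: the momentum.* $P$ is a bounded quadratic form on $X$ that does not involve $\hat u_0$. Since $u-u_a=\alpha u_av+O(\alpha^2)$ in $Y_\lambda$,

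$$
\alpha^{-2}P(t)=P_2(t)+O(\alpha e^{-2\lambda t}),\qquad P_2=-\mu a^2e^{-2(\Gamma+\eta)t}\big(|q|^2-|p|^2\big).
$$

By Proposition 2.1, $P_2$ is negative for $t>0$. It vanishes at $t=0$ and tends to zero as $t\to\infty$. The uniform convergence of $\alpha^{-2}P$ to $P_2$ proves (iii). ∎

#### Rogue wave activity

**Corollary 3.5.** *Every nonzero solution satisfies $\limsup_{t\to\infty}\|u\|_\infty/\sqrt E\le\sqrt2$. If only one $W_n$ in (3.5) is nonzero, this ratio tends to $1$, its value for a uniform wave train.*

*Proof.* Use (3.5), the embedding $X\subset L^\infty$, and the inequality $|W|+|W'|\le\sqrt2\,(|W|^2+|W'|^2)^{1/2}$. ∎

Any rogue wave threshold on this ratio that lies above $\sqrt2$ can therefore be reached only during a bounded time interval.

## 4 Conclusions

Under (H), a weakly modulated Stokes wave of any amplitude downshifts permanently if and only if $\epsilon\delta\mu<2\Gamma$. When this inequality holds, permanent downshift also occurs for generic data and for all but a discrete set of modulation depths. The test (3.4) guarantees permanence from the spectrum at one instant, and (3.6) gives the time of downshift for weak modulations. On the linear side, (2.4) determines the viscous delay of the Benjamin–Feir transition.

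Some questions remain open. The nonlinear results exclude $\delta=0$, where the linear growth rates are unbounded. Theorem 3.3(iii) does not decide whether a given $\alpha$ is exceptional. Formula (3.6) holds as $\alpha\downarrow0$ with $\Gamma$ fixed. It is not claimed to describe the strongly nonlinear simulations of [4], for which $t_{DS}$ was fitted by a law of order $1/\Gamma$.

## 5 Appendix: Global Solutions and Analytic Dependence

By (H), $d_n$ is comparable to $1+n^2$. If $f$ contains only modes with $d_n\ge\beta'$, it follows that

$$
\|e^{t\mathcal L}f\|_{H^s}\le C(1+t^{-s/2})\,e^{-\beta't}\|f\|,\qquad 0\le s<2 . \tag{A.1}
$$

**Lemma A.1.** *Let $0<\beta'<3\beta$, $\varphi\in X$ and $f\in Z_{3\beta}$, and put*

$$
u(t)=e^{t\mathcal L}\varphi+\int_0^te^{(t-\tau)\mathcal L}f(\tau)\,d\tau .
$$

*Then*

$$
u=\sum_{d_n<\beta'}W_n\,e^{-(d_n+i\omega_n)t}e^{in\mu x}+r,
$$

*where $W_n\in\mathbb C$ and $r\in Y_{\beta'}$ are bounded linear functions of $(\varphi,f)$. The same holds with $H^{3/2}$ in place of $X$.*

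*Proof.* For the finitely many $n$ with $d_n<\beta'$, set

$$
W_n=\hat\varphi_n+\int_0^\infty e^{(d_n+i\omega_n)\tau}\hat f_n(\tau)\,d\tau .
$$

Then $\hat r_n(t)=-\int_t^\infty e^{(d_n+i\omega_n)(\tau-t)}\hat f_n\,d\tau=O(e^{-3\beta t})$. For the other modes, use (A.1) with $s=1$ or $s=3/2$, together with

$$
\int_0^t\big(1+(t-\tau)^{-s/2}\big)e^{-\beta'(t-\tau)}e^{-3\beta\tau}\,d\tau\le Ce^{-\beta't}.\qquad∎
$$

*Proof of Proposition 3.1.* The map $F$ is the diagonal of a bounded real trilinear map $X^3\to L^2$. By (A.1), the contraction principle applied to Duhamel's formula gives a unique local solution in $C([0,T];X)$, with $T$ depending only on $\|\varphi\|_X$. The identity $E'=-2V$ follows from (3.1).

Let $D$ be the Fourier multiplier $d_n$. Summing the inequalities

$$
(d_n|\hat u_n|^2)'\le-d_n^2|\hat u_n|^2+|\hat F_n|^2
$$

shows that $\|Du\|^2$ is locally integrable in time. Hence $V$ is absolutely continuous, with $V'=-2\|Du\|^2+2\operatorname{Re}\langle F,Du\rangle$.

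While $u\ne0$, put $\Lambda=V/E$. By (3.1) and (3.2),

$$
E\Lambda'=-2\|(D-\Lambda)u\|^2+2\operatorname{Re}\langle F,(D-\Lambda)u\rangle\le\tfrac12\|F\|^2\le2M^2EV^2 .
$$

Thus $\Lambda'\le2M^2EV\Lambda=-\tfrac12M^2(E^2)'\Lambda$, and so

$$
\lambda\le\Lambda(t)\le\Lambda_0:=\Lambda(0)\,e^{M^2E(0)^2/2}.
$$

Since $E'=-2\Lambda E$, we obtain

$$
E(0)e^{-2\Lambda_0t}\le E(t)\le E(0)e^{-2\lambda t},\qquad V\le\Lambda_0E .
$$

The solution therefore never vanishes, is global, and lies in $Y_\lambda$.

It remains to prove analyticity. By Lemma A.1 with $\beta=\beta'=\lambda$,

$$
\Phi(\varphi,u)=u-e^{t\mathcal L}\varphi-\int_0^te^{(t-\tau)\mathcal L}F(u(\tau))\,d\tau
$$

is a continuous polynomial map $X\times Y_\lambda\to Y_\lambda$. At a solution, its derivative in $u$ is $I-\mathcal T$, where

$$
\mathcal Tw=\int_0^te^{(t-\tau)\mathcal L}F'(u)w\,d\tau .
$$

Write $\tilde w(t)=e^{\lambda t}\|w(t)\|_X$. By (A.1),

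$$
\widetilde{\mathcal Tw}(t)\le C\int_0^t\big(1+(t-\tau)^{-1/2}\big)e^{-2\lambda\tau}\tilde w(\tau)\,d\tau .
$$

Hölder's inequality with exponents $3/2$ and $3$ gives

$$
\widetilde{\mathcal Tw}(t)^3\le C\int_0^te^{-3\lambda\tau}\tilde w(\tau)^3\,d\tau .
$$

Iterating, we find $\|\mathcal T^j\|^3\le C_1^j/j!$, so $I-\mathcal T$ is invertible.

The analytic implicit function theorem [3, Chapter 4] states that the zeros of an analytic map between Banach spaces, near a zero where its partial derivative is invertible, form the graph of an analytic function. By uniqueness, this function is $\varphi\mapsto u$. ∎
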